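# A Minkowski theorem for rational conformal field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kac–Wakimoto asymptotic dimension of the vacuum of a rational chiral conformal field theory is $\mu^{-1/2}$, where $\mu$ is the global index. We ask how small it can be when the central charge $c$ is bounded. We answer this for every unitary theory whose module category is weakly group-theoretical, and more generally when the non-abelian part of the category is bounded. Such a theory is an orbifold, by a group of bounded order, of a lattice theory glued to a coset of bounded global index. Consequently $\mu\le M\delta^{-\lfloor c\rfloor}$, where $\delta$ is the gap in the conformal weights, and the exponent is optimal. In particular, only finitely many categories and character vectors in this class occur with bounded central charge and a given gap. The proof combines modular invariance with additive combinatorics.

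## §1. Introduction

Throughout, a *theory* is a simple, unitary, strongly rational vertex operator algebra $V$. Let $c$ be its central charge and $V=M_0,M_1,\dots$ its irreducible modules. Write $h_j$ for the lowest weight of $M_j$ and $d_j$ for its quantum dimension. The *global index* and the *gap* of $V$ are
$$
\mu(V)=\sum_j d_j^2,\qquad \delta(V)=\min\big(\{1\}\cup\{h_j:j\ne0\}\big).
$$
As $\beta\downarrow0$,
$$
\operatorname{Tr}_{M_j}e^{-\beta L_0}\sim b_j\,e^{\pi^2c/6\beta},\qquad b_j=d_j\,\mu(V)^{-1/2}.
$$

Kac and Wakimoto [KW] conjectured that the corresponding coefficients of branching functions are positive. Xu [X] proved this for cofinite cosets of type A, by computing the global index of the coset and the indices of its sectors. See [DRX] for a categorical treatment.

Positivity is a statement about one theory at a time. For classification one needs it uniformly.

**Question.** Is $\mu(V)$ bounded in terms of an upper bound for $c$ and a positive lower bound for $\delta(V)$?

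For the theory $V_L$ of an even lattice $L$, the central charge is the rank, $\mu=\det L$, and $\delta$ measures the shortest vector of $L^*$. In this case the affirmative answer is Minkowski's theorem. In general, it would say that an infinite family of categories can be realized at bounded central charge only by theories that develop light sectors. This is a chiral counterpart of the compactness picture of Kontsevich and Soibelman [KS].

The classification results known to us either assume $c\le1$ [KL, GR], or bound the number of irreducible modules in advance [MR, WHL]. Höhn's genera [Hö] fix the whole category. Here we allow any bound on $c$ and do not restrict the number of modules.

Let $A(V)$ be the group of simple currents of $V$, and put
$$
\kappa(V)=\frac{\mu(V)}{|A(V)|},\qquad \kappa_0(V)=\min\{\kappa(V'):V\cong (V')^G\}.
$$
The minimum runs over theories $V'$ and finite groups $G$ of unitary automorphisms of $V'$, with no restriction on the order of $G$. Thus $\kappa_0$ measures what remains of the category once finite gauge groups and abelian anyons are discounted.

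Our main result, Theorem 3.5, says that for all $C$ and $K$ there is a constant $M$ with the following property. If $c\le C$ and $\kappa_0(V)\le K$, then
$$
V=\widetilde V^{\Gamma},\qquad |\Gamma|\le M,
$$
where $\widetilde V$ is a simple current extension of $V_L\otimes W$ and $\mu(W)\le M$. Moreover
$$
\mu(V)\le M\,\delta(V)^{-\lfloor c\rfloor}. \tag{1}
$$
No lattice construction of $V$ is assumed. The free bosons are forced to exist by the size of the category.

The hypothesis holds with $K=2$ whenever $\operatorname{Rep}V$ is weakly group-theoretical in the sense of [ENO2]. This class contains:

- all pointed categories and all twisted doubles of finite groups;
- all gaugings of these by finite groups;
- every category whose dimension is an integer with at most two prime divisors.

In [ENO2] it is asked whether it contains every category of integer dimension. For this class the constant in (1) depends only on $C$ (Corollary 3.6).

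We do not settle the Question in full. Our hypothesis excludes, for example, loop group models whose level tends to infinity, and arbitrary non-invertible orbifolds of large index.

The paper is organized as follows. In §2.1 we state the results we quote. In §2.2 we bound the weight spaces of $V$ in terms of $c$, and prove two facts about four-point functions. The main step is Proposition 3.1. Modular invariance shows that the modules of bounded weight carry about $\sqrt\mu$ different abelian charges, and the four-point estimate shows that this set of charges has bounded doubling. Fourier analysis then produces a simple current of small weight, which forces a nonzero current. In §3.2 we deduce a Jordan theorem for finite automorphism groups. In §3.3 we prove the main theorem, and show that the mirror image of a loop group category needs unbounded central charge as the level grows.

The use of positivity on both sides of a Poisson formula is familiar from the geometry of numbers [Ba]. The covering argument is Ruzsa's [Ru].

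## §2. Preliminaries

### 2.1. Modular matrices, orbifolds and torus cosets

We use the following known results.

**(A)** $\operatorname{Rep}V$ is a unitary modular tensor category, and $h_j>0$ for $j\neq0$ [Hu, OA, DRXZ]. The characters transform by its unitary $S$-matrix, and $S_{0j}=d_j\mu^{-1/2}$ [Z, Hu, DJX]. The monodromy of genus zero conformal blocks is given by the braiding, so it is unitary.

**(B)** If $G$ is a finite abelian group of unitary automorphisms of $V$, then $V^G$ is a theory [Mi, CM]. For any finite $G$ such that $V^G$ is a theory, the twisted modules form a faithfully graded $G$-crossed braided fusion category $\bigoplus_{g}\mathcal C_g$ with $\mathcal C_1=\operatorname{Rep}V$. Its equivariantization is $\operatorname{Rep}V^G$ [Mc]. In particular $\mu(V^G)=|G|^2\mu(V)$.

**(C)** A connected étale algebra in $\operatorname{Rep}V$ is a theory $V'\supset V$ of the same central charge, and $\operatorname{Rep}V'$ is its category of local modules [HKL, CKM, CGGH]. For the regular algebra of a Tannakian subcategory $\operatorname{Rep}G$, the group $G$ acts on $V'$ by unitary automorphisms and $(V')^G=V$.

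**(D)** The weight one space $V_1$ is the complexification of a compact Lie algebra $\mathfrak k$, and its simple ideals have positive integer levels. Let $\mathfrak h$ be the complexification of a Cartan subalgebra of $\mathfrak k$. We call the commutant $W$ of $\mathfrak h$ in $V$ a *torus coset*. It is a theory with $W_1=0$. Its own commutant is a lattice theory $V_L$ of rank $n=\dim\mathfrak h\le c$. The $\mathfrak h$-weights of $V$ form a lattice $\Lambda$ with $L\subset\Lambda\subset L^*$, and
$$
V=\bigoplus_{\lambda\in\Lambda}W^\lambda\otimes F_\lambda . \tag{2}
$$
Here $F_\lambda$ is the Fock module of charge $\lambda$, and $W^\lambda$ is a simple current of $W$ depending only on $\lambda+L$. Thus $V$ is a simple current extension of $W\otimes V_L$ by a group $B\cong\Lambda/L$. See [DM1, DM2, Ma, CKLR, HM].

**(E)** There are finitely many unitary modular categories of bounded dimension [BNRW]. In each of them the twists are roots of unity, and the Brauer–Picard group is finite [ENO1]. In particular, a bound on $\mu(V)$ bounds a common denominator of the $h_j$.

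Put $Z_j(\beta)=\operatorname{Tr}_{M_j}e^{-\beta L_0}$, and write $\beta'=4\pi^2/\beta$. By (A),
$$
Z_j(\beta)=e^{(\beta'-\beta)c/24}\sum_kS_{jk}Z_k(\beta'). \tag{3}
$$
The number $S_{jk}/S_{0k}$ is an eigenvalue of the fusion matrix of $j$, so $|S_{jk}|\le d_jS_{0k}$. Hence
$$
Z_j(\beta)\le d_jZ_0(\beta). \tag{4}
$$
We also use the non-increasing function
$$
\Theta(t)=\sum_kS_{0k}Z_k(t)=e^{(t'-t)c/24}Z_0(t'). \tag{5}
$$

Let $A=A(V)$, and let $\widehat A$ be its character group, written additively. Each $M_k$ has a *charge* $x_k\in\widehat A$, defined by $S_{ak}=x_k(a)S_{0k}$ for $a\in A$. Dual modules have opposite charges, and every summand of $M_j\boxtimes M_k$ has charge $x_j+x_k$.

Orthogonality of the rows of $S$ says that $\sum_kS_{0k}^2x_k(a)$ equals $1$ for trivial $a$ and $0$ otherwise. Fourier inversion gives
$$
\sum_{k:\,x_k=x}d_k^2=\kappa(V)\qquad\text{for every }x\in\widehat A. \tag{6}
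$$

Below, the determinant of a lattice is that of a Gram matrix.

**Lemma 2.1.** In the notation of (D):

1. $\mu(V)=\mu(W)\det\Lambda$;
2. $\kappa(V)=\kappa(W)$;
3. if $n\ge1$, then $\det\Lambda\le\big(n/2\delta(V)\big)^n$.

*Proof.* Ad (1). A simple current extension by $B$ divides the global index by $|B|^2$, and $\det L=|B|^2\det\Lambda$.

Ad (2). The group $B\subset A(W)\times L^*/L$ projects injectively to $L^*/L$. So it acts freely on the irreducible modules of $W\otimes V_L$. The irreducible $V$-modules therefore correspond to the $B$-orbits of modules having trivial monodromy with $B$, and the correspondence preserves quantum dimensions. Thus $A(V)=B^\perp/B$, where $B^\perp$ is the kernel of the monodromy map $A(W)\times L^*/L\to\widehat B$. This map is onto, because the form on $L^*/L$ is nondegenerate. Hence $|A(V)|=|A(W)|\det\Lambda$. Now use part (1).

Ad (3). For $0\ne\lambda\in\Lambda^*$, the module $W\otimes V_{\lambda+L}$ has trivial monodromy with $B$. It induces an irreducible $V$-module containing a vector of weight $(\lambda,\lambda)/2$. If this weight is less than $1$, the module is not $V$. So $(\lambda,\lambda)\ge2\delta(V)$ in all cases. By Minkowski's theorem, some nonzero $\lambda\in\Lambda^*$ has $(\lambda,\lambda)\le n(\det\Lambda)^{-1/n}$. ∎

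### 2.2. Two estimates on correlation functions

The first estimate is a crude uniform version of Cardy's growth law, and we claim no novelty for bounds of this kind. Placing fields at roots of unity is the device behind permutation twisted modules [BDM]. Compare the use of the transposition in [DRXZ, Proposition 5].

**Lemma 2.2.** Every theory satisfies $\dim V_n\le\exp\big(2\pi\sqrt{cn/3}\big)$ for all $n\geq 0$.

*Proof.* We may assume $n\ge1$ and $c>0$. Fix $k\ge1$ and put $\zeta=e^{2\pi i/k}$. For $x=a_1\otimes\dots\otimes a_k\in V_n^{\otimes k}$, the weight $m$ component of $Y(a_1,z_1)\cdots Y(a_k,z_k)\mathbf 1$ is a $V_m$-valued rational function, with poles only on the diagonals. Let $\Psi_m(x)$ be its value at $z_i=\zeta^i$, and extend $\Psi_m$ linearly. We claim that
$$
x\longmapsto(\Psi_m(x))_{m\le2nk^2}\quad\text{is injective.}
$$

For $y=b_1\otimes\dots\otimes b_k\in V_n^{\otimes k}$, consider the vacuum correlation function with $b_i$ at $w_i$ and $a_i$ at $z_i$. It is rational and homogeneous of degree $-2nk$, and its poles on the diagonals have order at most $2n$. Let $R_{x,y}(s)$ be its value at $w_i=\zeta^i$, $z_i=s\zeta^i$, extended bilinearly in $x$ and $y$. This rational function of $s$ has the following properties.

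- For $0<|s|<1$ it equals $\sum_{m\ge0}s^{m-nk}\ell_y(\Psi_m(x))$, for a linear functional $\ell_y$ on $V$.
- It is $O(s^{-nk})$ at infinity. To see this, use homogeneity and exchange the two groups of fields.
- Its other poles lie at the $k$-th roots of unity, and each has order at most $2nk$.
- The coefficient of $(1-s)^{-2nk}$ at $s=1$ is a fixed nonzero multiple of $\prod_i(b_i)_{(2n-1)}a_i$, where $V_0$ is identified with $\mathbb C$.

The pairing $(b,a)\mapsto b_{(2n-1)}a$ on $V_n$ is nondegenerate. Indeed, up to sign it is the invariant bilinear form composed with the positive definite operator $\sum_{j\ge0}L_{-1}^jL_1^j/(j!)^2$. So if $x\neq0$, then $R_{x,y}\ne0$ for some $y$.

If $\Psi_m(x)$ vanished for all $m\le2nk^2$, the orders of $R_{x,y}$ at $0$ and $\infty$ would add up to more than $2nk^2$. This exceeds the total order of its other poles, which is impossible. The claim follows.

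Hence $(\dim V_n)^k\le\dim V_{\le2nk^2}$. By (3), $\log Z_0(\beta)\le\pi^2c/6\beta+O(1)$ as $\beta\to0$. Since $\dim V_{\le m}\le e^{\beta m}Z_0(\beta)$, optimizing $\beta$ gives
$$
\log\dim V_{\le m}\le2\pi\sqrt{cm/6}+O(1).
$$
Take $m=2nk^2$, divide by $k$, and let $k\to\infty$. ∎

Lemma 2.2 and (5) have the following consequence, which we use repeatedly.

> **(U)** For fixed $C$ and $t>0$, the numbers $Z_0(t)$ and $\Theta(t)$ lie between two positive constants, uniformly over all theories with $c\le C$. The series for $Z_0(t)$ converges uniformly over these theories.

**Lemma 2.3.**

1. $M_j\boxtimes M_k$ has an irreducible summand of lowest weight at most $2h_j+2h_k$.
2. If a nontrivial simple current has lowest weight less than $1/4$, then $V_1\ne0$.

*Proof.* Ad (1). Choose lowest weight vectors $u\in M_j$ and $v\in M_k$. Choose lowest weight vectors $u',v'$ in the dual modules with $\langle u',u\rangle=\langle v',v\rangle=1$. Insert $v,u,u',v'$ at $0,z,1,\infty$ respectively. Evaluation on these vectors is a multivalued holomorphic map $\Phi$ from $\mathbb C\setminus\{0,1\}$ to the dual of the space of conformal blocks.

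By (A), $\|\Phi(z)\|$ is single-valued for a suitable Hermitian norm. Also $\Phi\neq0$, because the block with the vacuum in the channel $z\to1$ has nonzero leading coefficient.

Let $h_+$ be the least weight occurring in $M_j\boxtimes M_k$. All weights of all modules are nonnegative, so the expansions in the three channels give
$$
\|\Phi\|=O(|z|^{h_+-h_j-h_k}),\qquad \|\Phi\|=O(|1-z|^{-2h_j}),\qquad \|\Phi\|=O(|z|^{h_k-h_j})
$$
at $0$, $1$ and $\infty$ respectively. Consider the function
$$
\log\Big(\|\Phi(z)\|\,|z|^{h_j+h_k-h_+}\,|1-z|^{2h_j}\Big).
$$
It is subharmonic and bounded above near $0$ and $1$, so it extends subharmonically to $\mathbb C$. At infinity it is at most $(2h_j+2h_k-h_+)\log|z|+O(1)$. By the maximum principle it cannot tend to $-\infty$ there. Hence $h_+\le2h_j+2h_k$.

Ad (2). Let $M_j=M_k$ be the simple current, of lowest weight $h\in(0,1/4)$, and take $v=u$, $v'=u'$. The space of blocks is now one-dimensional, and in each channel the exponents differ by integers. So $\Phi(z)z^{2h-h_+}(z-1)^{2h}$ is an entire function. It is $O(|z|^{4h})$, hence constant.

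At infinity,
$$
\Phi(z)=\langle u',\mathcal Y_1(u,z)\mathcal Y_2(u',1)u\rangle=a_0+a_1z^{-1}+\cdots,
$$
where the intermediate module is $V$, the term $a_m$ is the contribution of $V_m$, and $a_0\ne0$. It follows that $\Phi=a_0(1-z^{-1})^{-2h}$. Thus $a_1=2ha_0\ne0$, and so $V_1\ne0$. ∎

## §3. The Minkowski theorem

### 3.1. Light simple currents

**Proposition 3.1.** For all $C,K,\varepsilon>0$ there is a constant $M(C,K,\varepsilon)$ with the following property. If a theory $V$ has $c\le C$ and $\kappa(V)\le K$, and all its nontrivial simple currents have lowest weight at least $\varepsilon$, then $\mu(V)\le M(C,K,\varepsilon)$.

*Proof.* Write $\mu=\mu(V)$ and $A=A(V)$. All constants chosen below depend only on $C$, $K$ and $\varepsilon$.

*Step 1: a probability measure with small Fourier coefficients.* By (U), we can choose $\beta\ge2$ with $e^{-\beta\varepsilon/2}Z_0(1)\le1/2$. For a nontrivial $a\in A$, inequality (4) gives
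$$
Z_a(\beta)\le e^{-\beta\varepsilon/2}Z_a(\beta/2)\le e^{-\beta\varepsilon/2}Z_0(1)\le\tfrac12 .
$$
Put $t=\beta'$, and define a probability measure on $\widehat A$ by
$$
\nu(x)=\frac1{\Theta(t)}\sum_{k:\,x_k=x}S_{0k}Z_k(t).
$$
By (3), its Fourier transform is
$$
\widehat\nu(a):=\sum_x\nu(x)\,x(a)=\frac{Z_a(\beta)}{Z_0(\beta)}.
$$
Since $Z_0(\beta)\ge1$, we obtain
$$
\widehat\nu(a)\le\tfrac12\qquad\text{for every nontrivial }a. \tag{7}
$$

*Step 2: the measure is concentrated on about $\sqrt\mu$ points.* For $H\ge0$, let $Q_H=\{x_k:h_k\le H\}$. This set is symmetric and contains $0$. Each $k$ with $h_k\le H$ contributes at least $\mu^{-1/2}e^{-H}$ to $\Theta(1)$. Hence
$$
|Q_H|\le e^H\,\Theta(1)\,\sqrt\mu . \tag{8}
$$
We also have $1-\nu(Q_H)\le e^{-tH/2}\Theta(t/2)/\Theta(t)$. By (U), we can fix a constant $H$ such that $Q=Q_H$ satisfies
$$
\nu(Q)\ge\tfrac78. \tag{9}
$$
On the other hand, (4) and (6) give
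$$
\nu(x)\le\frac{Z_0(t)}{\Theta(t)}\cdot\frac{K}{\sqrt\mu}\qquad\text{for every }x.
$$
Together with (9) and (U), this shows that $|Q|\ge c_1\sqrt\mu$ for a constant $c_1>0$.

*Step 3: an almost invariant set.* Write $mQ$ for the $m$-fold sumset. Lemma 2.3(1) gives $Q_{H'}+Q_{H'}\subset Q_{4H'}$ for every $H'$. So $4Q\subset Q_{16H}$. By (8) and the lower bound on $|Q|$, there is an integer constant $r$ with
$$
|4Q|\le r|Q|.
$$

Choose $X\subset3Q$ maximal such that the sets $x+Q$, for $x\in X$, are pairwise disjoint. These sets lie in $4Q$, so $|X|\le r$. By maximality $3Q\subset X+2Q$, and by induction $(m+2)Q\subset mX+2Q$. The group is abelian, so $|mX|\le(m+1)^r$. Therefore
$$
|mQ|\le r\,m^r|Q|\qquad(m\ge1).
$$

This growth is polynomial. So for some $m$ between $1$ and a constant $m_0(r)$ we have $|(m+1)Q|\le\frac98|mQ|$. Put $F=mQ$. By (8),
$$
|F|\le c_2\sqrt\mu \tag{10}
$$
for a constant $c_2$. For $x\in Q$, both $F$ and $F+x$ lie in $(m+1)Q$, so
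$$
|F\cap(F+x)|\ge\tfrac78|F|. \tag{11}
$$

*Step 4: conclusion.* Define a probability measure on $A$ by
$$
p(a)=\frac1{|A||F|}\Big|\sum_{y\in F}y(a)\Big|^2 .
$$
Its mass at the identity is $|F|/|A|$. Orthogonality of characters, followed by (9) and (11), gives
$$
\sum_ap(a)\widehat\nu(a)=\sum_x\nu(x)\frac{|F\cap(F+x)|}{|F|}\ge\frac{49}{64}>\frac34 .
$$
By (7), the left side is at most $\frac12+\frac12|F|/|A|$. Hence $|A|<2|F|$. Since $|A|\ge\mu/K$, inequality (10) gives $\sqrt\mu<2c_2K$. ∎

**Corollary 3.2.** If $c\le C$ and $\kappa(V)\le K$, then every torus coset $W$ of $V$ satisfies $\mu(W)\le M(C,K,1/4)$. In particular, if $V_1=0$ then $\mu(V)\le M(C,K,1/4)$.

*Proof.* The theory $W$ has central charge at most $C$, and $\kappa(W)\le K$ by Lemma 2.1. Since $W_1=0$, Lemma 2.3(2) lets us apply Proposition 3.1 with $\varepsilon=1/4$. ∎

### 3.2. Finite groups of automorphisms

**Lemma 3.3.** Let $W$ be a theory with $c\le C$, $\mu(W)\le M_1$ and $W_1=0$. Then every finite group $\Gamma$ of unitary automorphisms of $W$ has order bounded in terms of $C$ and $M_1$.

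*Proof.* In this proof, "bounded" means bounded in terms of $C$ and $M_1$.

We first bound the orders of elements. By (E), the order $e$ of the Brauer–Picard group of $\mathcal C=\operatorname{Rep}W$ is bounded. Let $g\in\Gamma$, put $u=g^e$, and let $m$ be the order of $u$.

The graded components in (B) define a homomorphism from $\langle g\rangle$ to the Brauer–Picard group [ENO1]. So $\mathcal C_u$ is equivalent to $\mathcal C$ as a module category. The object $X\in\mathcal C_u$ corresponding to the unit has internal endomorphism algebra $X\otimes X^*\cong\mathbf 1$. Thus $X$ is invertible.

The crossed braiding $X\otimes X\cong u(X)\otimes X$ shows that $u(X)\cong X$. Since $\langle u\rangle$ is cyclic, $X$ has an equivariant structure. It therefore defines a simple current $\widetilde X$ of $W^{\langle u\rangle}$. The products of the $\widetilde X^i$, for $0\le i<m$, with the $m$ characters of $\langle u\rangle$ are $m^2$ distinct simple currents. Hence
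$$
\kappa(W^{\langle u\rangle})\le m^{-2}\mu(W^{\langle u\rangle})=\mu(W)\le M_1 .
$$
The weight one space of $W^{\langle u\rangle}$ is zero. Corollary 3.2 now gives $m^2\le\mu(W^{\langle u\rangle})\le M(C,M_1,1/4)$. The order of $g$ divides $em$, so it is bounded.

Next we show that $\Gamma$ acts faithfully on $W_{\le N}$ for some bounded $N$. Let $g\ne1$ and $U=W^{\langle g\rangle}$. By the first part, $\mu(U)$ is bounded. By (A) and (E), $\delta(U)\ge\delta_0$ for some $\delta_0>0$ depending only on $C$ and $M_1$. Separating the vacuum vector in (5), we get for $t\ge1$
$$
\Theta_U(t)\le\tfrac12\mu(W)^{-1/2}+e^{-(t-1)\delta_0}\Theta_U(1),\qquad\Theta_W(t)\ge\mu(W)^{-1/2}.
$$
By (U), there is a $t$ depending only on $C$ and $M_1$ for which $\Theta_U(t)\le\frac23\Theta_W(t)$. The two theories have the same central charge, so (5) gives
$$
\sum_n(\dim W_n-\dim U_n)\,e^{-t'n}\ge\tfrac13\sum_n\dim W_n\,e^{-t'n}\ge\tfrac13 .
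$$
By Lemma 2.2, there is a bounded $N$ such that the terms with $n>N$ on the left add up to less than $1/3$. So $g$ acts nontrivially on $W_{\le N}$.

Thus $\Gamma$ is a finite linear group of bounded degree and bounded exponent. By Jordan's theorem it has an abelian subgroup of bounded index. That subgroup is diagonalizable, so its order is bounded. ∎

**Theorem 3.4.** Let $V$ be a theory with $c\le C$ and $\kappa(V)\le K$, and let $G$ be a finite group of unitary automorphisms of $V$. Then $G$ has a normal subgroup $G_0$, of index bounded in terms of $C$ and $K$, which lies in the torus generated by the zero modes of a Cartan subalgebra $\mathfrak h$ as in (D).

*Proof.* The group $G$ acts on $\mathfrak k$, whose dimension is bounded by Lemma 2.2. By Jordan's theorem, a subgroup $G_1$ of bounded index acts on $\mathfrak k$ through an abelian group. A finite abelian group of automorphisms of a compact Lie algebra preserves a Cartan subalgebra [BS]. Use such a subalgebra in (D).

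Then $G_1$ preserves $\Lambda$ and $W$. Its image in $GL(\Lambda)$ has bounded order, by Minkowski's bound for finite subgroups of $GL_n(\mathbb Z)$ with $n\le C$. Its image in $\operatorname{Aut}W$ has bounded order, by Corollary 3.2 and Lemma 3.3. So a subgroup $G_2$ of bounded index fixes $W\otimes F_0$ pointwise.

The summands in (2) are pairwise inequivalent irreducible modules for $W\otimes F_0$. So each $g\in G_2$ acts on the summand of charge $\lambda$ by a root of unity $\chi(\lambda)$. Since $V$ is simple, the product of any two summands is nonzero, and hence $\chi$ is a character of $\Lambda$. This says that $g$ lies in the torus. Let $G_0$ be the intersection of the conjugates of $G_2$ in $G$. ∎

### 3.3. The main theorem

**Theorem 3.5.** For all $C$ and $K$ there is a constant $M$ such that every theory $V$ with $c\le C$ and $\kappa_0(V)\le K$ has the following properties.

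1. $V=\widetilde V^\Gamma$ for a theory $\widetilde V$ and a group $\Gamma$ of unitary automorphisms with $|\Gamma|\le M$. Here $\widetilde V$ is a simple current extension of $V_L\otimes W$, where $L$ is a positive definite even lattice and $W$ is a theory with $W_1=0$ and $\mu(W)\le M$.
2. $\mu(V)\le M\,\delta(V)^{-\lfloor c\rfloor}$. Consequently all asymptotic dimensions satisfy $b_j\ge M^{-1/2}\delta(V)^{\lfloor c\rfloor/2}$.

*Proof.* Ad (1). Write $V=(V')^G$ with $\kappa(V')\le K$. Take $G_0$ and $\mathfrak h$ from Theorem 3.4, applied to $V'$. Put $\widetilde V=(V')^{G_0}$ and $\Gamma=G/G_0$. Then $\widetilde V$ is a theory by (B), the order of $\Gamma$ is bounded, and $V=\widetilde V^\Gamma$.

The group $G_0$ fixes $\mathfrak h$ and its commutant $W$ pointwise. So $\mathfrak h$ is also a Cartan subalgebra of $\widetilde V_1$, and $W$ is a torus coset of both $\widetilde V$ and $V'$. Corollary 3.2, applied to $V'$, bounds $\mu(W)$. Now apply (D) to $\widetilde V$.

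Ad (2). By (B), $\mu(V)=|\Gamma|^2\mu(\widetilde V)$. A vector of weight in $(0,1)$ in a $\widetilde V$-module lies in a sum of non-vacuum $V$-modules, so $\delta(V)\le\delta(\widetilde V)$. Let $n\le\lfloor c\rfloor$ be the rank of $L$. Lemma 2.1, applied to $\widetilde V$, gives
$$
\mu(V)\le|\Gamma|^2\,\mu(W)\,\Big(\frac n{2\delta(V)}\Big)^n ,
$$
where the last factor is $1$ if $n=0$. Since $\delta(V)\le1$, this proves (2) after enlarging $M$. ∎

**Corollary 3.6.** Theorem 3.5 holds, with $M$ depending only on $C$, for all theories whose module category is weakly group-theoretical. Among such theories with $c\le C$ and $\delta(V)\ge\varepsilon>0$, only finitely many module categories and finitely many character vectors occur.

*Proof.* Choose a maximal Tannakian subcategory $\operatorname{Rep}G$ of $\operatorname{Rep}V$, and let $V'$ be the extension given by (C). Then $\operatorname{Rep}V'$ is, by definition, the core of $\operatorname{Rep}V$. Natale [Na] proved that the core of a weakly group-theoretical braided fusion category is either pointed, or the product of a pointed category and an Ising category. Hence $\kappa_0(V)\le\kappa(V')\le2$.

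If $\delta(V)\ge\varepsilon$, then $\mu(V)$ is bounded, and (E) leaves finitely many categories. Each determines $c$ modulo $8$, so finitely many values of $c$ occur. For a given category and $c$, the character vector is determined by the dimensions of the weight spaces of weight at most $c/24$. Indeed, a holomorphic modular form of weight zero for a unitary representation is zero if it vanishes at the cusp. These dimensions are bounded by (4) and (U). ∎

The results also constrain categories that are far from group-theoretical. The category $\mathcal C(\mathfrak g,k)$ of the affine theory $L_k(\mathfrak g)$ is realized with $c<\dim\mathfrak g$ at every level. Its mirror image behaves differently, even up to Witt equivalence and with arbitrary abelian anyons added.

**Corollary 3.7.** Fix $C$ and a simple Lie algebra $\mathfrak g$. For all sufficiently large $k$, no theory with $c\le C$ has a module category Witt equivalent to $\mathcal C(\mathfrak g,k)^{\rm rev}\boxtimes\mathcal P$, for any pointed modular category $\mathcal P$.

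*Proof.* Suppose $V$ is such a theory. Then $V\otimes L_k(\mathfrak g)$ has the Witt class of $\mathcal P$. Let $V'$ be its extension by a maximal connected étale algebra. The category $\operatorname{Rep}V'$ is the unique completely anisotropic representative of this class [DMNO], so it is pointed.

Since $V'$ has central charge at most $C+\dim\mathfrak g$, Corollary 3.2 bounds the global index of a torus coset $W$ of $V'$. By (E), the weights of the $W$-modules have a bounded common denominator $N$.

Let a simple ideal of $V'_1$ have level $l$, and let $\alpha$ be one of its long roots. In the lattice $\Lambda$ we have $(\alpha,\alpha)=2/l$. The root vector has weight one, so by (2) the weights of $W^\alpha$ are congruent to $-1/l$ modulo $\mathbb Z$. Thus $l$ divides $N$.

By Lemma 2.2, $\dim V'_1$ is bounded. So the number of simple ideals is bounded, and so are the Dynkin indices of the maps from $\mathfrak g$ to them. The level $k$ is the sum of these indices multiplied by the levels $l$. Hence $k$ is bounded. ∎

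We end with the examples that show the limits of Theorem 3.5.

- For $L=\sqrt{2N}\,\mathbb Z^n$, the theory $V_L$ has $c=n$, $\mu=(2N)^n$ and $\delta=1/4N$. So the exponent in (1) cannot be lowered.
- The tensor powers of the Ising theory are weakly group-theoretical, with gap $1/16$ and unbounded $\mu$. So the bound on $c$ is needed.
- The unitary Virasoro minimal models have $c<1$ and unbounded $\mu$. So the hypothesis on $\kappa_0$ cannot simply be dropped. Their gaps tend to zero, which is consistent with an affirmative answer to the Question of §1.

## References

[Ba] W. Banaszczyk, *New bounds in some transference theorems in the geometry of numbers*, Math. Ann. 296 (1993).

[BDM] K. Barron, C. Dong and G. Mason, *Twisted sectors for tensor product vertex operator algebras associated to permutation groups*, Comm. Math. Phys. 227 (2002).

[BNRW] P. Bruillard, S.-H. Ng, E. Rowell and Z. Wang, *Rank-finiteness for modular categories*, J. Amer. Math. Soc. 29 (2016).

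[BS] A. Borel and J.-P. Serre, *Sur certains sous-groupes des groupes de Lie compacts*, Comment. Math. Helv. 27 (1953).

[CGGH] S. Carpi, T. Gaudio, L. Giorgetti and R. Hillier, *Haploid algebras in $C^\ast$-tensor categories and the Schellekens list*, Comm. Math. Phys. 402 (2023).

[CKLR] T. Creutzig, S. Kanade, A. Linshaw and D. Ridout, *Schur–Weyl duality for Heisenberg cosets*, Transform. Groups 24 (2019).

[CKM] T. Creutzig, S. Kanade and R. McRae, *Tensor categories for vertex operator superalgebra extensions*, Mem. Amer. Math. Soc. 295 (2024).

[CM] S. Carnahan and M. Miyamoto, *Regularity of fixed-point vertex operator subalgebras*, arXiv:1603.05645.

[DJX] C. Dong, X. Jiao and F. Xu, *Quantum dimensions and quantum Galois theory*, Trans. Amer. Math. Soc. 365 (2013).

[DM1] C. Dong and G. Mason, *Rational vertex operator algebras and the effective central charge*, Int. Math. Res. Not. (2004).

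[DM2] C. Dong and G. Mason, *Integrability of $C_2$-cofinite vertex operator algebras*, Int. Math. Res. Not. (2006).

[DMNO] A. Davydov, M. Müger, D. Nikshych and V. Ostrik, *The Witt group of non-degenerate braided fusion categories*, J. Reine Angew. Math. 677 (2013).

[DRX] C. Dong, L. Ren and F. Xu, *Coset constructions and Kac–Wakimoto hypothesis*, arXiv:2404.00778.

[DRXZ] C. Dong, L. Ren, F. Xu and Y. Zhu, *The equivalence of rationality and $C_2$-cofiniteness for unitary vertex operator algebras*, arXiv:2612.44915.

[ENO1] P. Etingof, D. Nikshych and V. Ostrik, *Fusion categories and homotopy theory*, Quantum Topol. 1 (2010).

[ENO2] P. Etingof, D. Nikshych and V. Ostrik, *Weakly group-theoretical and solvable fusion categories*, Adv. Math. 226 (2011).

[GR] T. Gannon and B. C. Rayhaun, *Classification of rational $c=1$ vertex operator algebras and vertex operator superalgebras*, arXiv:2609.00122.

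[HKL] Y.-Z. Huang, A. Kirillov Jr. and J. Lepowsky, *Braided tensor categories and extensions of vertex operator algebras*, Comm. Math. Phys. 337 (2015).

[HM] G. Höhn and S. Möller, *Classification of self-dual vertex operator superalgebras of central charge at most 24*, arXiv:2303.17190.

[Hö] G. Höhn, *Genera of vertex operator algebras and three-dimensional topological quantum field theories*, Fields Inst. Commun. 39 (2003).

[Hu] Y.-Z. Huang, *Rigidity and modularity of vertex tensor categories*, Commun. Contemp. Math. 10 (2008).

[KL] Y. Kawahigashi and R. Longo, *Classification of local conformal nets. Case $c<1$*, Ann. of Math. 160 (2004).

[KS] M. Kontsevich and Y. Soibelman, *Homological mirror symmetry and torus fibrations*, in Symplectic Geometry and Mirror Symmetry, World Scientific, 2001.

[KW] V. G. Kac and M. Wakimoto, *Modular and conformal invariance constraints in representation theory of affine algebras*, Adv. Math. 70 (1988).

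[Ma] G. Mason, *Lattice subalgebras of strongly regular vertex operator algebras*, in Conformal Field Theory, Automorphic Forms and Related Topics, Springer, 2014.

[Mc] R. McRae, *Twisted modules and $G$-equivariantization in logarithmic conformal field theory*, Comm. Math. Phys. 383 (2021).

[Mi] M. Miyamoto, *$C_2$-cofiniteness of cyclic-orbifold models*, Comm. Math. Phys. 335 (2015).

[MR] S. Mukhi and B. C. Rayhaun, *Classification of unitary RCFTs with two primaries and central charge less than 25*, arXiv:2208.05486.

[Na] S. Natale, *The core of a weakly group-theoretical braided fusion category*, Internat. J. Math. 29 (2018).

[OA] OpenAI, *Strongly rational unitary vertex operator algebras and conformal nets*, preprint, September 2026, github.com/openai/math.

[Ru] I. Z. Ruzsa, *An analog of Freiman's theorem in groups*, Astérisque 258 (1999).

[WHL] Y.-P. Wang, Y.-t. Huang and S. Lee, *The landscape of rational conformal field theories II: Constructing VOAs*, arXiv:2612.49655.

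[X] F. Xu, *On a conjecture of Kac–Wakimoto*, arXiv:math/9904098.

[Z] Y. Zhu, *Modular invariance of characters of vertex operator algebras*, J. Amer. Math. Soc. 9 (1996).
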